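\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,a4wide}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\BH}{[\textnormal{BH}]}
\newcommand{\ABH}{[\textnormal{ABH}]}
\newcommand{\FDR}{\textnormal{FDR}}
\newcommand{\FDP}{\textnormal{FDP}}
\newcommand{\mh}{\widehat{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[The lowest slope procedure does not control the FDR]{The lowest slope procedure does not control the false discovery rate under independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The adaptive procedure of Benjamini and Hochberg \cite{BH2000} ($\ABH$ below) estimates the number of true nulls by the lowest slope method and plugs the estimate into the linear step-up procedure. Simulations have long suggested that it controls the false discovery rate (FDR) for independent tests. We show that it does not. At every level $\alpha\in(0,1)$, there are independent $p$-values, uniform under the null and stochastically smaller than uniform under the alternative, for which its FDR exceeds $\alpha$. With $m=1000$ tests and $\alpha=0.05$, the FDR can exceed $0.06$. We also prove that the inflation is bounded. For independent, super-uniform and possibly heterogeneous null $p$-values, the FDR is at most $10\alpha/3$, and it is at most $2\alpha$ when $\alpha\leq 1/m$. An example with discrete tests shows that this factor $2$ is optimal. Both the counterexamples and the bounds come from locating the step-down scan of the estimator at an oracle index, a device resembling one in the theory of false discovery exceedance.
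\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Among $m$ independent tests, let $m_0$ be the number of true nulls. The linear step-up procedure $\BH$ of \cite{BH1995} has false discovery rate (FDR) at most $\alpha m_0/m$, with equality for uniform null $p$-values \cite{BY2001}. Adaptive procedures try to recover the unused factor $m/m_0$ by estimating $m_0$.

The first such procedure for the FDR is $\ABH$, due to \cite{BH2000}, which builds on the graphical estimators of \cite{SS1982,HB1990}. It joins each point of the quantile plot of the $p$-values to the upper right corner of the plot. It scans the slopes of these lines from left to right and estimates $m_0$ from the first slope that decreases. The method needs no tuning parameter, is available in standard software, and is an ingredient of later procedures, see, e.g., \cite{HZZ2010}.

\subsection{FDR control of adaptive procedures}

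Finite sample FDR control under independence is known for two main families of plug-in procedures.
\begin{itemize}
\item The first family uses an estimator that is a coordinatewise non-decreasing function of the $p$-values. It contains Storey's procedure \cite{STS2004} and the two-stage procedure of \cite{BKY2006}, see also \cite{Sar2008,BR2009} and the recent refinements in \cite{IWR2026}.
\item The second family allows a data-dependent tuning parameter, but keeps the rejection region $[0,\kappa]$ apart from the region used for estimation \cite{HJ2016,MLJ2019}. In particular, \cite{MLJ2019} covers a lowest slope rule modified in this way.
\end{itemize}
The procedure $\ABH$ belongs to neither family. Its estimator is not monotone, and its scan runs through the very $p$-values that are rejected. The evidence for its validity comes from simulations \cite{BH2000,BKY2006} and from results on the estimator rather than on the FDR \cite{LN2012}. To our knowledge, neither a proof nor a counterexample has been given since 2000.

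\subsection{Contributions}

We settle this question in the negative and measure the size of the failure.
\begin{itemize}
\item[\textbullet] For every $\alpha\in(0,1)$, we construct independent $p$-values, uniform under the null, for which $\ABH$ has FDR larger than $\alpha$. The inflation factor in this construction is at least $1+e^{-1}-o(1)$ as $\alpha\to0$ (Theorem~\ref{th:fail}).
\item[\textbullet] For arbitrary alternatives and heterogeneous super-uniform nulls, we prove $\FDR\leq(7/3+m_0/m)\alpha$ (Theorem~\ref{th:all}).
\item[\textbullet] For $\alpha\leq1/m$, we prove $\FDR\leq2\alpha$ (Theorem~\ref{th:small}), and we show that $2$ is the best constant (Theorem~\ref{th:sharp}).
\end{itemize}

Our argument resembles the way D\"ohler and Roquain \cite{DR2019}, following \cite{Roq2011}, bound the false discovery exceedance of a step-down procedure. They locate its failure at an oracle index that does not involve the null $p$-values. The heterogeneous nulls then enter only through a count, which is compared with a binomial variable. We observe that the lowest slope estimator is also a step-down scan, and that it has an oracle index of its own. This index identifies the single gap of the sample that a given null $p$-value can bridge. Computed from the alternatives, it yields the counterexamples. Combined with the supermartingale of \cite{LN2012,MLJ2019}, it yields the upper bounds.

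Section~\ref{sec:frame} fixes the setting and notation. Section~\ref{sec:bounds} introduces the oracle index and derives the upper bounds. The counterexamples are built in Section~\ref{sec:cont} for continuous tests and in Section~\ref{sec:disc} for discrete tests. Open questions are collected in Section~\ref{sec:discussion}, and the remaining proofs in Section~\ref{sec:proofs}.

\section{Framework}\label{sec:frame}

\subsection{Setting}

Let $p_1,\dots,p_m\in[0,1]$ be $p$-values, with $m\geq2$ and ordered values $p_{(1)}\leq\dots\leq p_{(m)}$. The set of true nulls is $\cH_0$, with $m_0=|\cH_0|\geq1$ and $\pi_0=m_0/m$. The other $p$-values are called alternatives. We work with the assumptions
\begin{align}
&\mbox{the $p_i$, $i\in\cH_0$, are independent, and independent of $(p_i)_{i\notin\cH_0}$;}\tag{Indep}\label{indep}\\
&\mbox{$F_i(t):=\P(p_i\leq t)\leq t$ for all $t\in[0,1]$ and $i\in\cH_0$;}\tag{SuperUnif}\label{super}\\
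&\mbox{$F_i(t)=t$ for all $t\in[0,1]$ and $i\in\cH_0$.}\tag{Unif}\label{unif}
\end{align}
The false discovery proportion $\FDP$ is the fraction of true nulls among the rejections, or $0$ if there is no rejection, and $\FDR=\E[\FDP]$.

\subsection{False discovery rate and the lowest slope procedure}

Fix $\alpha\in(0,1)$. The step-up procedure with divisor $\mu>0$ rejects the $p$-values that are at most $\alpha R_\mu/\mu$, where
\[
R_\mu=\max\{k\in\{0,\dots,m\}\::\:p_{(k)}\leq\alpha k/\mu\},\qquad p_{(0)}=0 .
\]
It makes $R_\mu$ rejections. The choice $\mu=m$ gives $\BH$. We follow the formulation of $\ABH$ given in \cite{BKY2006}.

\begin{definition}\label{def:abh}
Let $S_k=(1-p_{(k)})/(m+1-k)$, $1\leq k\leq m$, be the slopes. Let $J$ be the first $k\geq2$ with $S_k<S_{k-1}$, or $J=m$ if there is none, and put
\[
\mh=\lceil1/S_J\rceil\wedge m\qquad(1/0=\infty).
\]
The procedure $\ABH$ rejects nothing if $\BH$ rejects nothing. Otherwise, it is the step-up procedure with divisor $\mh$.
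\end{definition}

We say that the scan passes rank $k\geq2$ if $S_1\leq\dots\leq S_k$. Unless otherwise indicated, $\FDR$ refers to $\ABH$.

\subsection{Leave-one-out representation}\label{sec:loo}

Fix $i\in\cH_0$ and let $y_1\leq\dots\leq y_{m-1}$ be the other $p$-values. Given $y=(y_k)_k$, write $S(x)$ and $\mh(x)$ for the values of $S_J$ and $\mh$ when $p_i=x$. Let $\cR$ be the set of $x$ for which $\ABH$ rejects hypothesis $i$.

Let $r(\mu)\in\{1,\dots,m\}$ be the value of $R_\mu$ when $p_i$ is replaced by $0$, and let $t(\mu)=\alpha r(\mu)/\mu$. Both are non-increasing in $\mu$. It is classical that the step-up procedure with divisor $\mu$ rejects $i$ if and only if $p_i\leq t(\mu)$, and that $R_\mu=r(\mu)$ in that case. Hence
\begin{equation}\label{eq:loo}
\FDR=\sum_{i\in\cH_0}\E[c(\cR)],\qquad\mbox{where }\ c(D)=\E\left[\frac{\ind{p_i\in D}}{r(\mh(p_i))}\,\Big|\,y\right]\ \mbox{ for }D\subset\cR .
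\end{equation}
The dependence on $i$ is left implicit. Part (i) of the next lemma is the usual argument for monotone estimators \cite{BKY2006,BR2009}, restricted to a subset.

\begin{lemma}\label{lem:mono}
Assume \eqref{indep} and \eqref{super}.
\begin{itemize}
\item[(i)] If $\mh(\cdot)$ is non-decreasing and $1/\mh(\cdot)\leq\sigma$ on a Borel set $D\subset\cR$, then $c(D)\leq\alpha\sigma$.
\item[(ii)] We have $c(\cR\cap[0,t(m)])\leq\alpha/m$. If $x\in\cR$ and $x>t(m)$, then $y_1\leq t(m)$ and $\mh(x)<m$.
\end{itemize}
\end{lemma}

The proof is in Section~\ref{sec:pflemmas}.

\section{New FDR bounds}\label{sec:bounds}

\subsection{Tool}

The slope attached to $y_k$ depends on whether $p_i$ is ranked after or before it. The two possible values are, respectively,
\[
A_k=\frac{1-y_k}{m+1-k}\qquad\mbox{and}\qquad B_k=\frac{1-y_k}{m-k},\qquad1\leq k\leq m-1 .
\]
Our oracle index is the rank at which the scan stops when $p_i$ is moved to the end of the sample:
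\[
K=\min\{k\in\{2,\dots,m-1\}\::\:A_k<A_{k-1}\},\qquad K=m\mbox{ if the set is empty}.
\]
We also need the next stopping index
\[
L=\min\{k\in\{K+1,\dots,m-1\}\::\:B_k<B_{k-1}\},\qquad L=m-1\mbox{ if the set is empty}.
\]
Neither $K$ nor $L$ depends on $p_i$. Note that
\begin{equation}\label{eq:gap}
A_{k+1}<A_k\iff y_{k+1}>y_k+A_k,
\end{equation}
so that $(y_{K-1},y_K)$ is the first gap too long for the scan. When $K<m$, put $H=A_{K-1}$ and $x_0=y_{K-1}+H<y_K$, and define the \emph{bridging interval}
\[
I=\left\{x\in[y_1,x_0]\::\:\frac{1-(x\vee y_{K-1})}{m+1-K}\leq B_K\right\}.
\]
The following lemma describes how $p_i$ acts on the estimator.

\begin{lemma}\label{lem:oracle}
Let $x\geq y_1$. If $K=m$, then $S(x)=1-(x\vee y_{m-1})$. If $K<m$, then
\[
S(x)=\begin{cases}
B_K&\mbox{if $x\leq x_0$ and $x\notin I$},\\
B_L&\mbox{if $x\in I$},\\
\{1-(x\wedge y_K)\}/(m+1-K)<H&\mbox{if $x>x_0$},
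\end{cases}
\]
and the scan passes rank $K+1$ when $x\in I$. Moreover, $I=\emptyset$ if $B_K<H$, and $I=[y_1,x_0]$ if $B_K\geq B_{K-1}$.
\end{lemma}

It remains to control the slopes that appear in Lemma~\ref{lem:oracle}. For $\lambda\in[0,1]$, let
\[
N(\lambda)=|\{k\::\:y_k>\lambda\}|,\qquad G(\lambda)=\frac{1-\lambda}{N(\lambda)+1}.
\]
Then
\begin{equation}\label{eq:G}
G(y_k)\geq B_k\quad(1\leq k\leq m-1),\qquad G(x_0)=H\quad\mbox{if }K<m.
\end{equation}
Call $\tau\in[0,1]$ a \emph{left-to-right time} if, for each $\lambda$, the event $\{\tau\leq\lambda\}$ is determined by the $y_k$ that lie in $[0,\lambda]$. The next lemma is the argument of \cite{LN2012,MLJ2019}, applied after dominating the heterogeneous null counts by binomial ones.

\begin{lemma}\label{lem:mart}
Under \eqref{indep} and \eqref{super}, every left-to-right time $\tau$ satisfies $\E[G(\tau)]\leq1/m_0$.
\end{lemma}

Lemmas~\ref{lem:oracle} and~\ref{lem:mart} are proved in Section~\ref{sec:pflemmas}.

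\subsection{A bound at every level}

Let $D=\cR\cap(t(m),1]$. By Lemma~\ref{lem:mono}(ii), each $x\in D$ satisfies $x\geq y_1$ and $1/\mh(x)\leq S(x)$. By Lemma~\ref{lem:oracle}, $D$ splits into at most two sets on which $S(\cdot)$ is non-increasing. We apply Lemma~\ref{lem:mono}(i) to each of them.
\begin{itemize}
\item If $K=m$, no splitting is needed and $c(D)\leq\alpha B_{m-1}$.
\item If $K<m$ and $B_K<H$, splitting at $x_0$ gives $c(D)\leq\alpha(B_K+H)$.
\item If $K<m$ and $B_K\geq B_{K-1}$, splitting at $x_0$ gives $c(D)\leq\alpha(B_L+H)$.
\item If $K<m$ and $H\leq B_K<B_{K-1}$, then $S(\cdot)$ is non-increasing on $D\setminus I$, so $c(D)\leq\alpha(B_K+B_L)$. For $K\leq m-2$, we have
\[
B_K<B_{K-1}=\frac{m+2-K}{m+1-K}H\leq\frac43H .
\]
For $K=m-1$, we have $B_K=B_L$, no splitting is needed, and $c(D)\leq\alpha B_L$.
\end{itemize}
Put $\tau_1=x_0$ if $K<m$, and $\tau_1=y_{m-1}$ otherwise. Put $\tau_2=y_K$ if $K<m$ and $B_K<H$, and $\tau_2=y_L$ otherwise.

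By \eqref{eq:gap}, $\tau_1$ is the first time at which either all the $y_k$ have been seen, or the wait since the last point $y_k$ has reached $A_k$ without a new point. It is thus a left-to-right time. So is $\tau_2$, because $K$ and the comparison of $B_K$ with $H$ are known at time $y_K$. In all four cases, Lemma~\ref{lem:mono}(ii) and \eqref{eq:G} give
\[
c(\cR)\leq\alpha\left(\frac1m+\frac43G(\tau_1)+G(\tau_2)\right).
\]
Together with \eqref{eq:loo} and Lemma~\ref{lem:mart}, this proves the following result.

\begin{theorem}\label{th:all}
Under \eqref{indep} and \eqref{super}, for all $m$ and $\alpha\in(0,1)$,
\[
\FDR\leq(7/3+\pi_0)\,\alpha\leq10\alpha/3 .
\]
In particular, $\ABH$ run at level $0.3\alpha$ controls the FDR at level $\alpha$.
\end{theorem}

\subsection{A sharp bound at small levels}

When $\alpha\leq1/m$, no value $x>x_0$ can be rejected. Only the slopes $B_K$ and $B_L$ then matter, and each of them costs at most $\alpha$.

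\begin{theorem}\label{th:small}
Under \eqref{indep} and \eqref{super}, if $\alpha\leq1/m$, then $\FDR\leq2\alpha$.
\end{theorem}

The truncation of $\mh$ at $m$ requires some care, so the proof is deferred to Section~\ref{sec:pfsmall}.

\section{Application to continuous tests}\label{sec:cont}

We now use the bridging interval to make $\ABH$ fail under \eqref{unif}. The alternatives are placed so that a null $p$-value in $I$ triggers the rejection of a whole cluster. A very small null $p$-value does not trigger it, so that this false discovery is not diluted.

\subsection{Construction}

Choose integers $s\geq0$ and $n\geq1$ such that $\rho=s+n+2$ satisfies
\begin{equation}\label{eq:c1}
s+1<\alpha\rho<s+2,\qquad(1-\alpha)\rho>2 .
\end{equation}
Put
\[
m_0=m-\rho+1,\qquad a=\frac{\alpha\rho}{m-1},\qquad x_*=\frac{(m-s-1)a-1}{m-s-2},
\]
and assume that $m$ satisfies
\begin{equation}\label{eq:c2}
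m\geq(\rho+1)\vee\frac1{1-\alpha},\qquad s\vee\alpha(s+2)<mx_*<s+1 .
\end{equation}
The $m_0$ nulls are independent and uniform. The $\rho-1$ alternatives take the values
\begin{equation}\label{eq:config}
0,\ \frac1m,\ \dots,\ \frac sm,\ \underbrace{a,\dots,a}_{n\mbox{\scriptsize\ times}} .
\end{equation}
We call the last $n$ of them the cluster. Let $V$ be the number of nulls in $[0,a]$, and let $x$ be the smallest null.

Suppose that $V\leq1$, and leave out $x$. Then $A_1=\dots=A_{s+1}=1/m$ and $a>(s+1)/m$. The oracle quantities are therefore determined by the alternatives alone:
\[
K=s+2,\qquad H=\frac1m,\qquad B_K=\frac{1-a}{m-s-2},\qquad I=\Big[x_*,\frac{s+1}m\Big].
\]
The inequality $\alpha\rho>s+1$ is equivalent to $B_K<1/(m-1)$. Lemma~\ref{lem:oracle} thus shows that
\begin{equation}\label{eq:nobridge}
V\leq1\mbox{ and }x\notin I\quad\Longrightarrow\quad\mh=m .
\end{equation}

\subsection{Comparison with the linear step-up procedure}

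One $p$-value is zero and $\mh\leq m$, so $\ABH$ rejects everything that $\BH$ rejects. Define the event
\[
\Omega=\{V=1,\ x\in I,\ \BH\mbox{ does not reject the cluster},\ \mh\leq m-1\}.
\]
We claim that, for every outcome,
\begin{equation}\label{eq:path}
\FDP(\ABH)\geq\FDP(\BH)+\mathbf 1_\Omega/\rho .
\end{equation}

Suppose first that $\BH$ rejects the cluster. Then it rejects all the alternatives. Any further rejection is false and increases the FDP, so \eqref{eq:path} holds.

Suppose next that $\BH$ does not reject the cluster. Since $a\leq\alpha(\rho+1)/m$, this forces $V\leq1$. If $x\notin I$, the two procedures coincide by \eqref{eq:nobridge}. If $x\in I$, then $x$ has rank $s+2$ and exceeds $\alpha(s+2)/m$, so $\FDP(\BH)=0$. If in addition $\mh\leq m-1$, then $p_{(\rho)}=a\leq\alpha\rho/\mh$. In that case $\ABH$ rejects the $\rho-1$ alternatives and at least one null, so its FDP is at least $1/\rho$. This proves \eqref{eq:path}.

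The FDR of $\BH$ equals $\alpha\pi_0$, and the event $\{V=1,x\in I\}$ has a binomial probability. The two other conditions in $\Omega$ are handled in Section~\ref{sec:pfomega}. We obtain the following bound.

\begin{proposition}\label{prop:lower}
Assume \eqref{eq:c1} and \eqref{eq:c2}, and let $\gamma=m_0/(m-1-\alpha\rho)<1$. In the configuration \eqref{eq:config}, for every integer $1\leq d<m_0$,
\[
\FDR\geq\alpha\pi_0+\frac{m_0}{\rho}\Big(\frac{s+1}m-x_*\Big)(1-a)^{m_0-1}\Big(1-\alpha-(1-e^{-1})^d-\gamma^{m_0-d}\Big).
\]
\end{proposition}

As $m\to\infty$, we have $mx_*\to\alpha\rho-1$ and $\gamma^{m_0}\to e^{2-(1-\alpha)\rho}$. If \eqref{eq:c2} holds for all large $m$, letting $m\to\infty$ and then $d\to\infty$ gives
\begin{equation}\label{eq:limit}
\liminf_{m\to\infty}\FDR\geq\alpha+\frac{(s+2-\alpha\rho)\,e^{-\alpha\rho}}{\rho}\Big(1-\alpha-e^{2-(1-\alpha)\rho}\Big).
\end{equation}
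We use two choices of the parameters.
\begin{itemize}
\item For any $\alpha$, take $s\geq2\alpha/(1-\alpha)$ and let $\rho$ be the smallest integer with $\alpha\rho>s+1$. Then $\alpha\rho<s+2$ and $\alpha(s+2)\leq s$. Hence $\alpha n>1$, and \eqref{eq:c2} holds for large $m$. If $s$ is large enough, then $e^{2-(1-\alpha)\rho}<1-\alpha$. So \eqref{eq:c1} holds and the right-hand side of \eqref{eq:limit} exceeds $\alpha$.
\item For $\alpha\leq1/3$, take $s=0$ and $n=\lceil1/\alpha\rceil$. Then $1+2\alpha\leq\alpha\rho<1+3\alpha$ and $x_*=(\alpha\rho-1)/(m-2)>2\alpha/m$. So \eqref{eq:c1} holds, and \eqref{eq:c2} holds for large $m$. The right-hand side of \eqref{eq:limit} is $(1+e^{-1}+o(1))\alpha$ as $\alpha\to0$.
\end{itemize}

Finally, replace each alternative value $v$ in \eqref{eq:config} by $v\wedge U$, with a new independent uniform variable $U$ each time. The alternatives are now stochastically smaller than uniform. They are all unchanged with probability at least $1-(s+n)a$. Our lower bounds are multiplied by this factor, which tends to $1$ as $m\to\infty$. We have proved our main result.

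\begin{theorem}\label{th:fail}
For every $\alpha\in(0,1)$ and all large enough $m$, there exist mutually independent $p$-values that satisfy \eqref{unif}, are stochastically smaller than uniform under the alternative, and are such that
\[
\FDR(\ABH)>\alpha .
\]
The supremum of $\FDR(\ABH)/\alpha$ over $m$ and over such $p$-values is at least $1+e^{-1}-o(1)$ as $\alpha\to0$.
\end{theorem}

\subsection{Numerical illustration}

Take $\alpha=0.05$, $m=1000$, $s=0$ and $n=20$. There are $979$ uniform nulls, one alternative at $0$, and twenty alternatives at $a=1.1/999$. The bridging interval is $I=[0.1/998,\,0.001]$. With $d=20$, Proposition~\ref{prop:lower} gives
\[
\FDR\geq0.04895+\frac{0.2999\times0.9498}{22}>0.0618 .
\]
With the stochastically smaller alternatives, the FDR still exceeds $0.0604$. Table~\ref{tab} evaluates \eqref{eq:limit} at the usual levels.

\begin{table}[htbp]
\caption{Lower bound \eqref{eq:limit} for $s=0$ and $n=1/\alpha$, rounded down.}\label{tab}
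\centering
\begin{tabular}{lccc}
\toprule
Nominal level $\alpha$&0.01&0.05&0.10\\
\midrule
Lower bound on the FDR&0.0134&0.0629&0.1180\\
\bottomrule
\end{tabular}
\end{table}

\begin{remark}
The failure is not an artifact of the conventions in Definition~\ref{def:abh}. Some descriptions of $\ABH$ use $\lfloor1/S_J\rfloor+1$ in place of $\lceil1/S_J\rceil$. This affects neither \eqref{eq:nobridge} nor $\P(\Omega)$. Starting the scan from $S_0=1/(m+1)$, or omitting the preliminary run of $\BH$, changes nothing either, since $p_{(1)}=0$.
\end{remark}

\section{Application to discrete tests}\label{sec:disc}

With discrete nulls, the probability of falling in the bridging interval can be concentrated at one point close to $0$. The other nulls then rarely bridge the gap, and both slopes $B_K$ and $B_L$ cost almost a full $\alpha$.

Fix integers $k\geq2$ and $n\geq1$, and let $m_0=k$ and $m=k+n+4$. For small $\alpha$, put
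\[
u=\frac{2\alpha}{k+4},\qquad v=\frac{\alpha(n+2)}{k+3},\qquad\mbox{and choose }\ w\in\Big(\frac{\alpha(n+2)}{k+4},\,v\Big).
\]
The nulls are independent and take the values $u,v,1$ with probabilities $u,\,v-u,\,1-v$. They satisfy \eqref{super}, with equality at each support point. The $n+4$ alternatives are $0$, then $w$ repeated $n$ times, then $b,b,b'$, where
\[
\frac{1-b}{k+2}=\frac{1-v}{k+3},\qquad\frac{1-b'}{k}=\frac1{k+5/2}.
\]
As $\alpha\to0$, the values $u,w,v$ tend to $0$, while $b\to1/(k+3)<b'$.

Suppose that $\alpha$ is small enough and that exactly one null differs from $1$. The scan then passes rank $n+2$, and no $p$-value at or above $b$ is rejected. There are two cases.
\begin{itemize}
\item The null equals $u$. Then $S_{n+2}=(1-w)/(k+3)$ exceeds $S_{n+3}=(1-v)/(k+3)$, so $J=n+3$ and $\mh=k+4$. Only $0$ and $u$ are rejected, and $\FDP=1/2$.
\item The null equals $v$. Then $S_{n+2}=S_{n+3}$, so the gap is bridged. Next,
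\[
S_{n+4}=\frac{(1-v)(k+2)}{(k+1)(k+3)}>\frac1{k+5/2}=S_{n+5},
\]
so $J=n+5$ and $\mh=k+3$. The first $n+2$ $p$-values are rejected, and $\FDP=1/(n+2)$.
\end{itemize}
It follows that $\FDR\geq k(1-v)^{k-1}\{u/2+(v-u)/(n+2)\}$, and therefore
\[
\liminf_{\alpha\to0}\frac{\FDR}\alpha\geq\frac{k}{k+4}\cdot\frac{n}{n+2}+\frac k{k+3}.
\]
The right-hand side tends to $2$ as $k,n\to\infty$. In view of Theorem~\ref{th:small}, we obtain the exact worst case at small levels.

\begin{theorem}\label{th:sharp}
The supremum of $\FDR(\ABH)/\alpha$ over all $m\geq2$, all $\alpha\leq1/m$ and all $p$-values satisfying \eqref{indep} and \eqref{super} equals $2$.
\end{theorem}

\section{Discussion}\label{sec:discussion}

Under the assumptions that make $\BH$ valid, the lowest slope procedure controls the FDR only up to a constant factor. The cause is not an underestimation of $m_0$ on average. Rather, one false discovery can carry the scan across a gap and change the size of the rejection set. This explains why results such as those of \cite{HJ2016,MLJ2019} separate estimation from rejection. A bounded but unavoidable inflation also occurs, for a different reason, when $\BH$ is applied to compound $p$-values \cite{BS2025}.

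Three questions are left open. First, without the restriction $\alpha\leq1/m$, we only know that the worst-case inflation factor lies in $[2,10/3]$. Second, we have not determined the best constant under \eqref{unif}, for which $1+e^{-1}$ is only a lower bound. Third, our alternatives cluster away from $0$. Our results do not decide whether $\ABH$ controls the FDR when all alternative $p$-values have non-increasing densities, as in the Gaussian shift model.

\begin{thebibliography}{99}

\bibitem{BS2025} Barber, R.~F. and Samworth, R.~J. (2025). False discovery rate control with compound p-values. arXiv:2507.21465.

\bibitem{BH1995} Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. Roy. Statist. Soc. Ser. B}, 57:289--300.

\bibitem{BH2000} Benjamini, Y. and Hochberg, Y. (2000). On the adaptive control of the false discovery rate in multiple testing with independent statistics. \emph{J. Educ. Behav. Statist.}, 25:60--83.

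\bibitem{BKY2006} Benjamini, Y., Krieger, A.~M. and Yekutieli, D. (2006). Adaptive linear step-up procedures that control the false discovery rate. \emph{Biometrika}, 93:491--507.

\bibitem{BY2001} Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. \emph{Ann. Statist.}, 29:1165--1188.

\bibitem{BR2009} Blanchard, G. and Roquain, E. (2009). Adaptive false discovery rate control under independence and dependence. \emph{J. Mach. Learn. Res.}, 10:2837--2871.

\bibitem{DR2019} D\"ohler, S. and Roquain, E. (2019). Controlling false discovery exceedance for heterogeneous tests. arXiv:1912.04607.

\bibitem{HJ2016} Heesen, P. and Janssen, A. (2016). Dynamic adaptive multiple tests with finite sample FDR control. \emph{J. Statist. Plann. Inference}, 168:38--51.

\bibitem{HB1990} Hochberg, Y. and Benjamini, Y. (1990). More powerful procedures for multiple significance testing. \emph{Stat. Med.}, 9:811--818.

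\bibitem{HZZ2010} Hu, J.~X., Zhao, H. and Zhou, H.~H. (2010). False discovery rate control with groups. \emph{J. Amer. Statist. Assoc.}, 105:1215--1227.

\bibitem{IWR2026} Ignatiadis, N., Wang, R. and Ramdas, A. (2026). Tiny but uniform improvements of adaptive BH procedures via compound e-values. arXiv:2603.21424.

\bibitem{LN2012} Liang, K. and Nettleton, D. (2012). Adaptive and dynamic adaptive procedures for false discovery rate control and estimation. \emph{J. Roy. Statist. Soc. Ser. B}, 74:163--182.

\bibitem{MLJ2019} MacDonald, P.~W., Liang, K. and Janssen, A. (2019). Dynamic adaptive procedures that control the false discovery rate. \emph{Electron. J. Stat.}, 13:3009--3024.

\bibitem{Roq2011} Roquain, E. (2011). Type I error rate control for testing many hypotheses: a survey with proofs. \emph{J. Soc. Fr. Stat.}, 152(2):3--38.

\bibitem{Sar2008} Sarkar, S.~K. (2008). On methods controlling the false discovery rate. \emph{Sankhy\=a Ser. A}, 70:135--168.

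\bibitem{SS1982} Schweder, T. and Spj{\o}tvoll, E. (1982). Plots of $P$-values to evaluate many tests simultaneously. \emph{Biometrika}, 69:493--502.

\bibitem{Sim1986} Simes, R.~J. (1986). An improved Bonferroni procedure for multiple tests of significance. \emph{Biometrika}, 73:751--754.

\bibitem{STS2004} Storey, J.~D., Taylor, J.~E. and Siegmund, D. (2004). Strong control, conservative point estimation and simultaneous conservative consistency of false discovery rates: a unified approach. \emph{J. Roy. Statist. Soc. Ser. B}, 66:187--205.

\end{thebibliography}

\section{Materials for the proofs}\label{sec:proofs}

\subsection{Proofs of the three lemmas}\label{sec:pflemmas}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
For (i), we may assume $D\neq\emptyset$. The integer-valued function $r(\mh(\cdot))$ is non-increasing on $D$. Let $r_*$ be its minimum, attained at $x'\in D$. For $x\in D$, the point $x''=x\vee x'$ belongs to $D$ and also attains the minimum. Hence
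\[
x\leq x''\leq\alpha r_*/\mh(x'')\leq\alpha r_*\sigma .
\]
Since $p_i$ is super-uniform and independent of $y$, we get $c(D)\leq\alpha r_*\sigma/r_*=\alpha\sigma$.

For (ii), $r(\mh(x))\geq r(m)$ gives $c(\cR\cap[0,t(m)])\leq t(m)/r(m)=\alpha/m$. Now let $x\in\cR$ with $x>t(m)$. Then $\BH$ rejects some hypothesis, but not $i$. Thus $y_1\leq\alpha R_m/m\leq t(m)$. Also $t(m)<x\leq t(\mh(x))$, so $\mh(x)<m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
We have $A_1\leq\dots\leq A_{K-1}$. Since $B_k=A_k(m+1-k)/(m-k)$ and the last factor increases with $k$, we also have $B_1\leq\dots\leq B_{K-1}$.

Suppose that $y_j\leq x\leq y_{j+1}$ for some $1\leq j\leq K-2$. The first $K$ slopes are then
\[
A_1,\dots,A_j,\ \frac{1-x}{m-j},\ B_{j+1},\dots,B_{K-1}.
\]
They are non-decreasing, because $A_j\leq A_{j+1}\leq(1-x)/(m-j)\leq B_j\leq B_{j+1}$. If instead $x\geq y_{K-1}$, the first $K-1$ slopes are $A_1,\dots,A_{K-1}$. When $K=m$, it follows in both cases that $J=m$, which gives the first claim.

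Let $K<m$. For $x\geq y_{K-1}$, the $K$-th slope is $\{1-(x\wedge y_K)\}/(m+1-K)$. As $x_0<y_K$, this is at least $H$ if and only if $x\leq x_0$. This settles the case $x>x_0$.

For $y_1\leq x\leq x_0$, we have shown that the scan passes rank $K$, with
\[
S_K=\frac{1-(x\vee y_{K-1})}{m+1-K}\in[H,B_{K-1}].
\]
The following slopes are $B_K,\dots,B_{m-1}$. The scan stops at $B_K$ if $x\notin I$. Otherwise it passes rank $K+1$ and ends at $B_L$. The two statements about $I$ follow from the range of $S_K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mart}]
Write $p_j=F_j^{-1}(U_j)$ for $j\in\cH_0\setminus\{i\}$. Here $F_j^{-1}$ is the quantile function, and the $U_j$ are independent, uniform and independent of the alternatives. By \eqref{super}, $p_j\geq U_j$. The binomial count $N^U(\lambda)=\sum_j\ind{U_j>\lambda}$ therefore satisfies $N^U(\lambda)\leq N(\lambda)$ for all $\lambda$, so that
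\[
G(\lambda)\leq M(\lambda):=\frac{1-\lambda}{N^U(\lambda)+1}.
\]

Let $\mathcal F_\lambda$ be generated by the alternatives and the events $\{U_j\leq z\}$, $z\leq\lambda$. We have $\{p_j\leq z\}=\{U_j\leq F_j(z)\}$ and $F_j(z)\leq z$. So every left-to-right time is a stopping time for $(\mathcal F_\lambda)$.

For $\lambda<\lambda'<1$, given $\mathcal F_\lambda$, the variable $N^U(\lambda')$ is binomial with parameters $N^U(\lambda)$ and $\theta=(1-\lambda')/(1-\lambda)$. A binomial variable $Z$ with parameters $(n,\theta)$ satisfies
\[
\E\Big[\frac1{Z+1}\Big]=\frac{1-(1-\theta)^{n+1}}{(n+1)\theta}\leq\frac1{(n+1)\theta}.
\]
Hence $M$ is a bounded right-continuous supermartingale on $[0,1]$, with $M(0)=1/m_0$ and $M(1)=0$. Optional stopping concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:small}}\label{sec:pfsmall}

Let $\tau_*=\inf\{\lambda\::\:G(\lambda)\leq1/(2m)\}$. The function $G$ is right-continuous and jumps only upwards, with $G(0)\geq1/m$ and $G(1)=0$. Hence $G\geq1/(2m)$ on $[0,\tau_*]$. With the convention $y_0=0$, we have $G>A_k$ on $[y_{k-1},y_k)$. Therefore
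\begin{equation}\label{eq:taustar}
A_k\geq1/(2m)\mbox{ for all }k\leq j\quad\Longrightarrow\quad\tau_*\geq y_j .
\end{equation}

Let $\ell$ be the first $k\geq2$ with $B_k<B_{k-1}$, or $\ell=m-1$ if there is none. Thus $\ell=K$ if $K<m$ and $B_K<B_{K-1}$, and $\ell=L$ otherwise. The times $\sigma_1=y_\ell\wedge\tau_*$ and $\sigma_2=y_L\wedge\tau_*$ are left-to-right times. By \eqref{eq:loo} and Lemma~\ref{lem:mart}, it suffices to prove
\begin{equation}\label{eq:goal}
c(\cR)\leq\alpha\{G(\sigma_1)+G(\sigma_2)\}.
\end{equation}
The right-hand side is always at least $\alpha/m$. If $y_1>t(m)$, then \eqref{eq:goal} follows from Lemma~\ref{lem:mono}(ii).

From now on, assume $y_1\leq t(m)$. Since $t(m)\leq\alpha\leq1/m$, we get
\[
B_1\geq1/m,\qquad A_1\geq(1-1/m)/m .
\]
For $x\leq y_1$, the first slope $(1-x)/m$ is at most $B_1$. So $S(x)=S(y_1)=B_\ell$ for these $x$.

If $K<m$, then $x_0\geq H$ and $x_0\geq y_1+A_1\geq1/m$. For $x>x_0$, Lemma~\ref{lem:oracle} gives
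\[
t(\mh(x))\leq\alpha m/\mh(x)\leq H\vee(1/m)\leq x_0<x .
\]
Hence $\cR\subset[0,x_0]$. Set $x_0=1$ when $K=m$. We distinguish two cases.

\smallskip
\noindent\emph{Case 1: $\mh(\cdot)$ is non-decreasing on $[0,x_0]$.} Lemma~\ref{lem:mono}(i) gives $c(\cR)\leq\alpha\{B_\ell\vee(1/m)\}$. If $B_\ell<1/m$, this implies \eqref{eq:goal}. Otherwise, $B_k\geq1/m$ for all $k\leq\ell$, and so $A_k\geq B_k/2\geq1/(2m)$. By \eqref{eq:taustar}, $\sigma_1=y_\ell$. Then \eqref{eq:G} yields \eqref{eq:goal}.

\smallskip
\noindent\emph{Case 2: $\mh(\cdot)$ is not non-decreasing on $[0,x_0]$.} By Lemma~\ref{lem:oracle}, we then have $2\leq\ell=K<L\leq m-1$ and $B_K\geq H$. On $[0,x_0]$, the estimator takes a value $\mu_1$, coming from $B_K$, and a smaller value $\mu_2$, coming from $B_L$. In particular,
\[
m\geq4,\qquad B_L\geq1/\mu_2>1/m,\qquad B_K\geq A_1\geq(1-1/m)/m .
\]
Write $r_j=r(\mu_j)$ and $t_j=t(\mu_j)$, so that $1\leq r_1\leq r_2\leq m$ and $t_1\leq t_2$. For $x\in\cR$,
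\[
\frac1{r(\mh(x))}\leq\Big(\frac1{r_1}-\frac1{r_2}\Big)\ind{x\leq t_1}+\frac1{r_2}\ind{x\leq t_2}.
\]
By \eqref{super}, this gives
\[
c(\cR)\leq\frac\alpha{\mu_1}\Big(1-\frac{r_1}{r_2}\Big)+\frac\alpha{\mu_2}
\leq\alpha\Big(1-\frac1m\Big)\Big(B_K\vee\frac1m\Big)+\alpha B_L\leq\alpha(B_K+B_L).
\]

It remains to check that $\tau_*\geq y_L$. For $k<K$ and for $k=L$, we have $A_k\geq B_k/2\geq1/(2m)$. For $K\leq k<L$, we have $k\leq m-2$, and so
\[
A_k\geq\frac23B_k\geq\frac23B_K\geq\frac23\cdot\frac3{4m}=\frac1{2m}.
\]
By \eqref{eq:taustar}, $\sigma_1=y_K$ and $\sigma_2=y_L$. Now \eqref{eq:G} yields \eqref{eq:goal}. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}\label{sec:pfomega}

By \eqref{eq:path}, $\FDR\geq\alpha\pi_0+\P(\Omega)/\rho$. The event $\Omega_0=\{V=1,\ x\in I\}$ has probability
\[
m_0\Big(\frac{s+1}m-x_*\Big)(1-a)^{m_0-1}.
\]
We work conditionally on $\Omega_0$. The remaining nulls $z_1<\dots<z_{m_0-1}$ are then the order statistics of a uniform sample on $(a,1]$, and $z_j$ has rank $\rho+j$.

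We first bound the probability that $\BH$ rejects the cluster. Since $a>\alpha\rho/m$, this requires $z_j\leq\alpha(\rho+j)/m$ for some $j\geq1$. The condition $m\geq1/(1-\alpha)$ gives $ma\leq\rho$, that is, $m(1-a)\geq m_0-1$. So for this $j$,
\[
\frac{z_j-a}{1-a}\leq\frac{\alpha j}{m(1-a)}\leq\frac{\alpha j}{m_0-1}.
\]
Simes' identity \cite{Sim1986} states that the order statistics of $N$ independent uniform variables on $[0,1]$ satisfy $U_{(j)}\leq\alpha j/N$ for some $j$ with probability $\alpha$. Hence $\BH$ rejects the cluster with conditional probability at most $\alpha$.

We next bound the probability that $\mh=m$, that is, $S_J<1/(m-1)$. By Lemma~\ref{lem:oracle}, the scan passes the first point of the cluster. It then passes the whole cluster, because slopes increase along ties. Put $z_0=a$ and
\[
W_j=S_{\rho+j}=\frac{1-z_j}{m_0-j},\qquad0\leq j\leq m_0-1 .
\]
We have $1/(m-1)=\gamma W_0$, and $\gamma<1$ because $(1-\alpha)\rho>2$. For $j\geq1$ and $0\leq\omega\leq W_{j-1}$,
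\[
\P(W_j<\omega\mid z_0,\dots,z_{j-1})=\Big(\frac{m_0-j}{m_0-j+1}\Big)^{m_0-j}\Big(\frac\omega{W_{j-1}}\Big)^{m_0-j}.
\]
Taking $\omega=W_{j-1}$ shows that each step stops the scan with conditional probability at least $e^{-1}$. The scan therefore passes $z_1,\dots,z_d$ with probability at most $(1-e^{-1})^d$.

If the scan stops at $z_j$ with $j\leq d$, then $W_{j-1}\geq W_0$. Given this event and $z_0,\dots,z_{j-1}$, the probability that $W_j<\gamma W_0$ is at most $\gamma^{m_0-j}\leq\gamma^{m_0-d}$. Altogether,
\[
\P(\Omega\mid\Omega_0)\geq1-\alpha-(1-e^{-1})^d-\gamma^{m_0-d},
\]
which completes the proof. \qed

\end{document}
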